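\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\muL}{\mu\mathcal{L}^{\T}_{L}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Rng}{\mathit{Rng}}
\newcommand{\val}{\mathit{val}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\pr}{\mathit{pr}}

\title{Uniform Interpolation for Coalgebraic Fixpoint Logic\\ by Comparing Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marti, Seifan and Venema that the
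fixpoint logic of a quasi-functorial lax extension has effective uniform
interpolation. The proof needs neither the simulation theorem for coalgebra
automata nor the determinization of B\"uchi automata. The truth of a formula is
witnessed by finitely many ordinals at each state, and we read the interpolant
off the order types of these ordinals. We also show that the theorem fails
without the tacit assumption that the functor preserves finite sets.
\end{abstract}

\section{Introduction}

Since the work of Janin and Walukiewicz \cite{jw}, the model theory of the modal
$\mu$-calculus has relied on the \emph{simulation theorem}, by which every
formula is equivalent to a non-deterministic automaton. Venema \cite{ve}
introduced fixpoint logics and automata for coalgebras, based on Moss' modality
$\nabla$ \cite{mo}, and Kupke and Venema \cite{kv} proved the simulation theorem
for functors that preserve weak pullbacks.

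One application of this theory is \emph{uniform interpolation}, a property first
studied by Pitts \cite{pi}. It asks, for a formula $a$ and a set $\QQ$ of
letters, for a single consequence of $a$ in the letters $\QQ$ that implies every
consequence of $a$ sharing only letters from $\QQ$ with $a$. D'Agostino and
Hollenberg \cite{dh} established it for the modal $\mu$-calculus. Marti, Seifan
and Venema \cite{msv} extended it to the logic $\muL$ of a functor $\T$ with a
quasi-functorial lax extension $L$, and Enqvist and Venema \cite{ev} to logics
with a disjunctive basis. These proofs turn $a$ into a non-deterministic
automaton, project the automaton, and translate back. The first step, which
\cite{msv} takes as given, is the expensive one. Conjunctions of modal formulas
must be eliminated, and the branching traces of $a$ must be controlled by a
determinized word automaton. The proof-theoretic argument of \cite{alm} for the
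Kripke case controls traces by Safra-style annotations instead.

In this paper we prove the theorem of \cite{msv} directly. The truth of $a$ in a
model is witnessed by a bounded number of ordinals at each state, subject only
to comparisons between a state and its successors. Since ordinals are linearly
ordered, a value has a canonical continuation at the next state, namely the
largest value there that does not exceed it. So there is no branching left to
determinize. The argument has two parts:
\begin{itemize}
\item[(i)] A list of the current values, ordered by age, turns the absence of
infinite descent into a parity condition (Section 4).
\item[(ii)] The interpolant is a system of equations with one variable for each
usable order type. It is verified by one use of quasi-functoriality (Section 5).
\end{itemize}
Beyond the Knaster--Tarski theorem, we quote only the textbook translation
between formulas and systems of equations. We do not need formulas to be
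guarded, or $L$ to preserve diagonals.

Most ingredients have a history. The ordinals are the signatures of Streett and
Emerson \cite{se}, and Proposition~\ref{cert} is a form of the classical link
between fixpoints and positional strategies \cite{ej}. Klarlund \cite{kl} used
such measures to complement tree automata, though still with Safra's
construction. Recording all comparisons between finitely many values is
Ben-Amram's full elaboration \cite{ba}. Descending chains in sequences of order
constraints are handled in \cite{efk} by determinizing a B\"uchi automaton. Our
lists adapt the age-ordered lists used for limit-deterministic automata in
\cite{ekrs,hsd}. The model built in Section 5 is a streamlined version of the one
in \cite{msv}, and our order types can be viewed as states of a non-deterministic
automaton. What we add is the observation that signatures reduce the problem to
the easy case in which a list suffices, so that the interpolant can be written
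down at once.

One hypothesis needs comment. The arXiv version of \cite{msv} defines
preservation of finite sets but does not list it among the assumptions of the
theorem, although its translation from automata to formulas requires it. We make
it explicit, and Example~\ref{counter} shows that the theorem is false without
it.

\textbf{Overview.} Section 2 collects what we need about lax extensions and
nested fixpoints. Section 3 presents the logic and proves bisimulation
invariance. Section 4 treats lists and order types, and Section 5 proves uniform
interpolation.

\section{Preliminaries}

\subsection{Set Functors and Relation Lifting}

We write $R;R'$ for the composition of relations, $R^\circ$ for the converse,
$\overline R$ for the complement and $\Delta_X$ for the diagonal of $X$. We put
$R[s]=\{x\mid (s,x)\in R\}$, and identify partial functions with their graphs.
As in \cite{msv}, the functor $\T:\mathsf{Set}\to\mathsf{Set}$ is assumed to
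preserve inclusions and finite intersections. Its finitary part is
$\T_\omega X=\bigcup\{\T X'\mid X'\subseteq X\text{ finite}\}$.

\begin{dfn}
A \emph{lax extension} $L$ of $\T$ assigns to each $R\subseteq X\times Y$ a
relation $LR\subseteq\T X\times\T Y$, such that $L(R^\circ)=(LR)^\circ$ and
\begin{itemize}
\item[(L1)] $R\subseteq R'$ implies $LR\subseteq LR'$,
\item[(L2)] $LR;LR'\subseteq L(R;R')$,
\item[(L3)] $\T f\subseteq Lf$ for all functions $f$.
\end{itemize}
It is \emph{quasi-functorial} if
$LR;LR'=L(R;R')\cap(\Dom(LR)\times\Rng(LR'))$ for all composable $R,R'$.
\end{dfn}

We fix a quasi-functorial lax extension $L$. Since $f^\circ;f$ is contained in
the diagonal, (L1)--(L3) give
\[
(\xi,\T f(\alpha))\in LR\quad\text{iff}\quad(\xi,\alpha)\in L(R;f^\circ).
\]
Apply this to inclusion maps, on both sides. It shows that for $\xi\in\T X$ and
$\alpha\in\T Y$, the truth of $(\xi,\alpha)\in LR$ depends only on
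$R\cap(X\times Y)$, so we need not specify ambient sets. In particular,
\begin{equation}\label{diag}
\text{if $\xi\in\T X$ and $\Delta_X\subseteq R$, then $(\xi,\xi)\in LR$.}
\end{equation}

\subsection{Nested Fixpoints}

\begin{dfn}
A \emph{parity operator} on a set $V$ is a monotone map
$F:\mathcal PV\to\mathcal PV$ together with \emph{priorities}
$\Omega:V\to\{0,\dots,m\}$. Put $V_k=\Omega^{-1}(k)$, and let $\eta_k$ be $\nu$
for even $k$ and $\mu$ for odd $k$. For $B\subseteq V$ define
\[
N_{m+1}(B)=F(B),\qquad N_k(B)=\eta_kY.\,N_{k+1}(B\cup(Y\cap V_k)).
\]
The \emph{solution} of $F$ is $\Sol(F)=N_0(\emptyset)$.

An infinite sequence of priorities is \emph{good} if the least priority
occurring infinitely often is even. A \emph{certificate} for $F$ is a directed
graph $G$, with successor sets $E(u)$, and a map $g:G\to V$ such that
$g(u)\in F(g[E(u)])$ for all nodes $u$, and all infinite paths are good. Here
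the priority of a node $u$ is that of $g(u)$.
\end{dfn}

The following is standard \cite{se,ej}. We include a proof for completeness.

\begin{prop}\label{cert}
Let $F$ be a parity operator.
\begin{itemize}
\item[(1)] Every certificate satisfies $g[G]\subseteq\Sol(F)$.
\item[(2)] There is a certificate with $G=\Sol(F)$ and $g$ the inclusion.
\item[(3)] For this certificate there are ordinals $\rho_k(v)$, for odd $k\le m$,
such that on every edge from $v$ to $w$ we have $\rho_k(v)\ge\rho_k(w)$ for all
odd $k\le\Omega(w)$, strictly if $k=\Omega(w)$.
\end{itemize}
\end{prop}

\begin{proof}
In a \emph{$(k,B)$-certificate}, edges enter only nodes of priority at least $k$,
and the local condition is weakened to $g(u)\in F(B\cup g[E(u)])$. We prove (1)
and (2) for $(k,B)$-certificates and $N_k(B)$, by downward induction on $k$. For
$k=m+1$ there are no edges and both statements are trivial.

(1) Let $C_u$ be the set of nodes of priority $k$ reachable from $u$ by a
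non-empty path whose inner nodes have priority above $k$. Delete all edges into
nodes of priority $k$. The part still reachable from $u$ is a
$(k+1,B\cup g[C_u])$-certificate, so $g(u)\in N_{k+1}(B\cup g[C_u])$. For even
$k$, this makes $g[G]$ a post-fixpoint of the map defining $N_k(B)$. For odd $k$,
the relation $u'\in C_u$ is well-founded, because paths are good, and induction
along it gives $g(u)\in N_k(B)$.

(2) For even $k$ put $N=N_k(B)$. Take a $(k+1,B\cup(N\cap V_k))$-certificate on
$N$ and add all edges into $N\cap V_k$. A path that uses infinitely many new
edges is good, and any other path is eventually an old one. For odd $k$, the set
$N_k(B)$ is the union of the approximants
$N^\beta=N_{k+1}(B\cup(N^{<\beta}\cap V_k))$. Choose a certificate on each of
them. If $v$ first appears at stage $\beta$, give it its edges from the
certificate on $N^\beta$, and new edges to all of $N^{<\beta}\cap V_k$. Along a
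path the stage never increases, and it drops at each new edge. Hence every
infinite path eventually follows one of the chosen certificates.

(3) Write $v\rhd_kw$ if $\Omega(w)=k$ and some non-empty path from $v$ to $w$
enters only nodes of priority at least $k$. For odd $k$ there is no infinite
$\rhd_k$-chain. Put $\rho_k(v)=\sup\{\rho_k(w)+1\mid v\rhd_kw\}$. If $v$ has an
edge to $w$ and $\Omega(w)\ge k$, then $w\rhd_kw'$ implies $v\rhd_kw'$. If
moreover $\Omega(w)=k$, then $v\rhd_kw$.
\end{proof}

\section{Coalgebraic Fixpoint Logic and Equations}

\subsection{Coalgebraic Fixpoint Logic}

\begin{dfn}
The language $\muL(\PP)$ over a set $\PP$ of letters is given by
\[
a::=p\mid\neg a\mid\textstyle\bigvee A\mid\nabla\alpha\mid\mu p.a,
\]
where $A$ is a finite set of formulas, $\alpha$ is an element of $\T_\omega$
applied to the set of formulas, and $p$ is positive in the body of $\mu p.a$.
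Fresh bound variables are always available, and $\PP_a\subseteq\PP$ is the set of
free letters of $a$.

A \emph{model} $\mathbb S=(S,\sigma,\gamma)$ consists of maps $\sigma:S\to\T S$
and $\gamma:S\to\mathcal P(\PP)$. We put $s\Vdash p$ iff $p\in\gamma(s)$, and
$s\Vdash\nabla\alpha$ iff $(\sigma(s),\alpha)\in L({\Vdash})$. The Boolean
connectives and $\mu$ have their usual meaning. We write $a\vDash b$ if $b$ is
true at every state of every model at which $a$ is true.
\end{dfn}

We use $\top$, $\bigwedge$ and $\nu$ as abbreviations, and also the dual modality
$\nabla^\partial\alpha=\neg\nabla(\T\neg)(\alpha)$. It is true at $s$ iff
$(\sigma(s),\alpha)\notin L(\overline{\Vdash})$.

\begin{dfn}
For $\QQ\subseteq\PP$, an \emph{$L_\QQ$-bisimulation} between $\mathbb S'$ and
$\mathbb S$ is a relation $Z\subseteq S'\times S$ such that
$(\sigma'(s'),\sigma(s))\in LZ$ and $\gamma'(s')\cap\QQ=\gamma(s)\cap\QQ$ for all
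$(s',s)\in Z$.
\end{dfn}

\subsection{Systems of Equations}

\begin{dfn}
A \emph{system} consists of a finite set $X$ of variables, priorities
$\Omega:X\to\{0,\dots,m\}$, and for each $x\in X$ a formula $e_x$ that is
positive in $X$. On a model it induces a parity operator $F$ on $S\times X$. The
pair $(s,x)$ has priority $\Omega(x)$, and $(s,x)\in F(U)$ iff $s\Vdash e_x$ when
each $y\in X$ is interpreted as $\{t\mid(t,y)\in U\}$. We say that $x$
\emph{holds at} $s$ if $(s,x)\in\Sol(F)$. The system is \emph{simple} if every
$e_x$ has one of the forms $p$, $\neg p$, $\bigvee B$, $\bigwedge B$,
$\nabla\alpha$, $\nabla^\partial\alpha$, with $p\in\PP$, $B\subseteq X$ and
$\alpha\in\T X$.
\end{dfn}

\begin{fact}\label{sys}
\begin{itemize}
\item[(1)] From a formula $a$ one can compute a simple system over the letters
$\PP_a$, with a variable $x_0$ that holds exactly where $a$ is true.
\item[(2)] From a system over the letters $\QQ$ and a variable $x$ one can
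compute a formula $\hat x\in\muL(\QQ)$ that is true exactly where $x$ holds.
\end{itemize}
\end{fact}

This is the equivalence of scalar and vectorial fixpoint terms, valid for
arbitrary monotone operations on complete lattices \cite[Chapters 1 and 2]{an}.
For (1), put $a$ in negation normal form and take one variable for each
subformula. Binders get priorities that increase with their depth, odd for $\mu$
and even for $\nu$, and all other subformulas get the largest priority. For (2),
eliminate the simultaneous fixpoints by Beki\'c's principle.

A right-hand side $e$ of a simple system looks at most one step ahead. For
$c\subseteq\PP$, $Y\subseteq X$, $\xi\in\T S$ and $R\subseteq S\times X$, we
define $(c,Y,\xi,R)\models e$ by the following conditions:
\[
\begin{array}{rlcrl}
p: & p\in c, &\quad& \neg p: & p\notin c,\\
\bigvee B: & B\cap Y\neq\emptyset, && \bigwedge B: & B\subseteq Y,\\
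\nabla\alpha: & (\xi,\alpha)\in LR, && \nabla^\partial\alpha: &
(\xi,\alpha)\notin L\overline R.
\end{array}
\]
Thus $(s,x)\in F(U)$ iff $(\gamma(s),U[s],\sigma(s),U)\models e_x$.

\begin{prop}\label{transfer}
Suppose that $c$ and $c'$ agree on the letters of $e$, and that $Y\subseteq Y'$,
$(\xi',\xi)\in LZ$ and $Z;R\subseteq R'$. Then $(c,Y,\xi,R)\models e$ implies
$(c',Y',\xi',R')\models e$.
\end{prop}

\begin{proof}
For $\nabla\alpha$ use (L2) and (L1). For $\nabla^\partial\alpha$ note that
$Z^\circ;\overline{R'}\subseteq\overline R$, so that
$(\xi',\alpha)\in L\overline{R'}$ would give $(\xi,\alpha)\in L\overline R$. The
other cases are immediate.
\end{proof}

\begin{prop}\label{inv}
If $\PP_b\subseteq\QQ$, then states related by an $L_\QQ$-bisimulation $Z$ agree
on $b$.
\end{prop}

\begin{proof}
Take a simple system for $b$, and a certificate on its solution $U$ in
$\mathbb S$. Form a graph on the triples $(s',s,x)$ with $(s',s)\in Z$ and
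$(s,x)\in U$. Draw an edge from $(s',s,x)$ to $(t',t,y)$ whenever
$(t,y)\in E(s,x)$, and put $g(s',s,x)=(s',x)$. All paths are good, and
Proposition~\ref{transfer} gives the local condition in $\mathbb S'$. By
Proposition~\ref{cert}(1), the truth of $b$ passes from $\mathbb S$ to
$\mathbb S'$. For the converse use $Z^\circ$.
\end{proof}

\section{Absence of Descent is a Parity Condition}

\subsection{Lists}

Fix a number $n$ and a linear order. A \emph{list} is a sequence of at most $n$
distinct elements, with positions numbered from $1$. For a finite set $A$, the
\emph{floor} $\lfloor\lambda\rfloor_A$ is the largest element of $A$ that is at
most $\lambda$, if there is one.

\begin{dfn}
Let $\ell$ be a list and $|A|\le n$. The \emph{update} $\ell*A$ is the
enumeration of $A$ obtained in three steps. Replace each entry of $\ell$ by its
floor in $A$, deleting the entries that have none. Delete each entry that now
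repeats an earlier one. Append the missing elements of $A$ in increasing order.

Let $i$ be the first position of $\ell$ that does not hold an element of $A$,
with $i=|\ell|+1$ if there is none. The \emph{priority} $\pr(\ell,A)$ is $2i+1$
if $\ell$ has an $i$-th entry and this entry is not deleted. Otherwise it is
$2i$.
\end{dfn}

So the first $i-1$ entries are unchanged, and priority $2i+1$ means that the
$i$-th entry keeps its position and strictly decreases. For instance,
$(5,9,7)*\{5,8\}=(5,8)$ has priority $5$, while $(5,9,7)*\{3,5\}=(5,3)$ has
priority $4$.

A \emph{descent} in a sequence of sets $A_0,A_1,\dots$ is a sequence of elements
$\lambda_j\in A_j$, defined for all large $j$, that never increases and decreases
infinitely often.

\begin{prop}\label{list}
Let $|A_j|\le n$ and $\ell_{j+1}=\ell_j*A_j$ for all $j$. The sequence of
priorities $\pr(\ell_j,A_j)$ is good iff $A_0,A_1,\dots$ has no descent.
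\end{prop}

\begin{proof}
Let $k$ be the least priority occurring infinitely often. After discarding an
initial segment, all priorities are at least $k$. If $k=2i+1$, then the $i$-th
entries of the lists $\ell_{j+1}$ form a descent.

Let $k=2i$. The first $i-1$ entries never change; let $C$ be the set of these
entries. Suppose that $(\lambda_j)$ is a descent. Choose $j_0$ so large that each
element of $C$ is either above $\lambda_{j_0}$ or below all $\lambda_j$. Put
$\theta_{j_0}=\lambda_{j_0}$ and
$\theta_{j+1}=\lfloor\theta_j\rfloor_{A_{j+1}}$. By induction, $\theta_j$ is
defined and $\lambda_j\le\theta_j\le\lambda_{j_0}$. Hence $\theta_j\notin C$, and
the position of $\theta_j$ in $\ell_{j+1}$ is at least $i$. This position never
increases. It decreases at every update of priority $2i$, since such an update
deletes the $i$-th entry. This cannot happen infinitely often.
\end{proof}

\subsection{Order Types}

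From now on we fix a formula $a$ and a simple system $(X,\Omega,e)$ for it, with
initial variable $x_0$. Let $K$ be the set of odd numbers $k\le m$, and put
$n=|X|\cdot|K|$.

\begin{dfn}
A \emph{label} in a linear order $\Lambda$ is a partial function $r$ from $X$ to
$\Lambda^K$. We write $\val(r)$ for the set of its values $r(x)_k$, and $\ell*r$
for $\ell*\val(r)$. For $x\in\Dom(r)$ and $y\in\Dom(r')$, we write
$(r,x)\succ(r',y)$ if
\[
r(x)_k\ge r'(y)_k\text{ for all odd }k\le\Omega(y),\text{ strictly if }
k=\Omega(y).
\]
The \emph{type} $\tp(\ell,r)$ of a list and a label records the length of $\ell$,
the domain of $r$, and the outcome of every comparison among the entries of
$\ell$ and the values $r(x)_k$. Let $D$ be the finite set of all types. We write
$d\to d'$ if there are $\ell,r,r'$ with
\begin{equation}\label{step}
d=\tp(\ell,r)\quad\text{and}\quad d'=\tp(\ell*r,r').
\end{equation}
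\end{dfn}

The type $d=\tp(\ell,r)$ determines $\Dom(d):=\Dom(r)$ and $\pr(\ell,\val(r))$,
which we take as the priority of $d$. It also determines how the entries of
$\ell*r$ are ordered, and at which position each $r(x)_k$ occurs in $\ell*r$. So
in \eqref{step}, the types $d$ and $d'$ determine all comparisons between values
of $r$ and values of $r'$. Hence, for $x\in\Dom(d)$, the following definitions do
not depend on the choice of representatives:
\begin{align*}
Y_{d,x}&=\{y\mid(r,x)\succ(r,y)\}\subseteq X,\\
R_{d,x}&=\{(d',y)\mid d\to d'\text{ and }(r,x)\succ(r',y)\}\subseteq D\times X.
\end{align*}

\begin{prop}\label{real}
For every path $d_0\to d_1\to\cdots$ there are lists $\ell_j$ and labels $r_j$ in
the rationals with $d_j=\tp(\ell_j,r_j)$ and $\ell_{j+1}=\ell_j*r_j$.
\end{prop}

\begin{proof}
Choose any $(\ell_0,r_0)$ of type $d_0$. Given $(\ell_j,r_j)$, the list
$\ell_j*r_j$ is ordered in the same way as the list $\ell*r$ in a witness
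\eqref{step} for $d_j\to d_{j+1}$. The rationals are dense and have no endpoints,
so we can place $r_{j+1}$ relative to $\ell_j*r_j$ as $r'$ is placed relative to
$\ell*r$.
\end{proof}

\section{Uniform Interpolation for $\muL$}

\begin{conv}\label{fin}
We now assume that $\T$ preserves finite sets. Effectiveness is understood
relative to the action of $\T$ and $L$ on finite sets, functions and relations.
\end{conv}

\begin{dfn}\label{interp}
A pair $(c,\phi)\in\mathcal P(\PP_a)\times\T D$ is \emph{legal at} $d\in D$ if
\[
(c,Y_{d,x},\phi,R_{d,x})\models e_x\quad\text{for all }x\in\Dom(d).
\]
The set $W\subseteq D$ of \emph{usable} types is the solution of the parity
operator
\[
F_D(U)=\{d\in D\mid\text{some $(c,\phi)$ with $\phi\in\T U$ is legal at $d$}\}.
\]
Given $\QQ\subseteq\PP_a$, let $\chi_c$ be the conjunction of the letters in
$\QQ\cap c$ and the negations of the letters in $\QQ\setminus c$. The
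\emph{interpolating system} has the usable types as variables, with their
priorities, and the right-hand side of $d$ is
\[
\bigvee\{\chi_c\wedge\nabla\phi\mid(c,\phi)\text{ is legal at }d\text{ and }
\phi\in\T W\}.
\]
Using Fact~\ref{sys}(2), we put
$a_\QQ=\bigvee\{\hat d\mid d\in W,\ x_0\in\Dom(d)\}$.
\end{dfn}

By Convention~\ref{fin} the disjunctions are finite, so $a_\QQ\in\muL(\QQ)$. The
construction is effective. The types, the relation $\to$ and the sets $Y_{d,x}$
and $R_{d,x}$ are found by listing configurations in a linear order with $3n$
points. Legality is a finite check, and $W$ is computed by finite iteration.

\begin{prop}\label{sound}
$a\vDash a_\QQ$.
\end{prop}

\begin{proof}
Let $a$ be true at a state $s_0$ of $\mathbb S$. Apply Proposition~\ref{cert}(3)
to the system for $a$. This gives each state $s$ a label $r_s(x)_k=\rho_k(s,x)$,
whose domain is the set of variables that hold at $s$. For $x\in\Dom(r_s)$, the
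relation $R=\{(t,y)\mid(r_s,x)\succ(r_t,y)\}$ contains all successors of $(s,x)$
in the certificate. Hence
\begin{equation}\label{local}
(\gamma(s),R[s],\sigma(s),R)\models e_x.
\end{equation}

Let $G$ be the graph whose nodes are the pairs $u=(\ell,s)$, where $s\in S$ and
$\ell$ is a list of ordinals occurring in the labels. The successors of $u$ are
all the nodes $(\ell*r_s,t)$ with $t\in S$. Put $h(u)=\tp(\ell,r_s)$, and give
$u$ the priority of $h(u)$. There is no descent in the ordinals, so all paths are
good by Proposition~\ref{list}.

For $u=(\ell,s)$ and $d=h(u)$ define
\[
f_u:S\to D,\quad t\mapsto h(\ell*r_s,t),\qquad\text{and}\qquad
\phi_u=\T f_u(\sigma(s)).
\]
Then $(\sigma(s),\phi_u)\in Lf_u$ by (L3). In \eqref{local} we have
$R[s]=Y_{d,x}$ and $f_u^\circ;R\subseteq R_{d,x}$. So by
Proposition~\ref{transfer} the pair $(\gamma(s)\cap\PP_a,\phi_u)$ is legal at
$d$.

Since $f_u$ has range $h[E(u)]$, we have $\phi_u\in\T(h[E(u)])$. Thus $(G,h)$ is
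a certificate for $F_D$. It follows that $h[G]\subseteq W$, and that each
$\phi_u$ lies in $\T W$. Now put $g(\ell,s)=(s,h(\ell,s))$. The set $g[E(u)]$ is
the graph of $f_u$, so $(G,g)$ is a certificate for the interpolating system on
$\mathbb S$. Hence the type $d=h(\ell,s_0)$ holds at $s_0$, for any $\ell$. As
$x_0\in\Dom(d)$, we get $s_0\Vdash a_\QQ$.
\end{proof}

\begin{prop}\label{amalgam}
Let $\QQ'=\PP\setminus(\PP_a\setminus\QQ)$. Every state at which $a_\QQ$ is true
is related by an $L_{\QQ'}$-bisimulation to a state at which $a$ is true.
\end{prop}

\begin{proof}
Let $s_0\Vdash a_\QQ$ in $\mathbb S$, and let $V\subseteq S\times W$ be the
solution of the interpolating system on $\mathbb S$. It contains a pair
$v_0=(s_0,d_0)$ with $x_0\in\Dom(d_0)$. We may take $S$, $V$ and $W$ to be
disjoint. By Proposition~\ref{cert}(2), both $V$ and $W$ carry certificates, and
we write $E$ for the successor sets in either. Their local conditions provide:
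\begin{itemize}
\item for $v=(s,d)\in V$, a pair $(c_v,\phi_v)$ legal at $d$, with
$\phi_v\in\T W$, $c_v\cap\QQ=\gamma(s)\cap\QQ$ and
$(\sigma(s),\phi_v)\in L(E(v))$, where $E(v)\subseteq S\times W$ is read as a
relation;
\item for $w\in W$, a pair $(c_w,\phi_w)$ legal at $w$, with
$\phi_w\in\T(E(w))$.
\end{itemize}
Put $G=V\cup W$, and define $h:G\to W$ by $h(s,d)=d$ and $h(w)=w$. Make $G$ a
graph with successor sets $E^+(v)=E(v)\cup W$ and $E^+(w)=E(w)$, and give $u$ the
priority of $h(u)$. A path either stays in $V$ or eventually stays in $W$, so all
paths in $G$ are good. Let $h_u$ be the restriction of $h$ to $E^+(u)$.

The new model has carrier $S'=S\cup V\cup W$. Let $\pi$ be the partial map from
$S'$ to $S$ with $\pi(s)=s$ and $\pi(s,d)=s$, undefined on $W$.

\begin{clm*}[1]
There is a map $\sigma':S'\to\T S'$ such that
$(\sigma'(u),\sigma(\pi(u)))\in L\pi$ for all $u\in S\cup V$, and
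$(\sigma'(u),\phi_u)\in Lh_u$ for all $u\in G$.
\end{clm*}

\noindent\emph{Proof of Claim (1).}
Put $\sigma'(s)=\sigma(s)$ and $\sigma'(w)=\phi_w$. These choices work by
\eqref{diag}. For $v=(s,d)$ we have $\pi^\circ;h_v=E(v)$, and hence
$(\sigma(s),\phi_v)\in L(\pi^\circ;h_v)$. Since $\Delta_S\subseteq\pi^\circ$ and
$\Delta_W\subseteq h_v$, \eqref{diag} gives $\sigma(s)\in\Dom(L\pi^\circ)$ and
$\phi_v\in\Rng(Lh_v)$. By quasi-functoriality,
$(\sigma(s),\phi_v)\in L\pi^\circ;Lh_v$. Let $\sigma'(v)$ be an intermediate
element.

\medskip
Put $\gamma'(s)=\gamma(s)$, $\gamma'(w)=c_w$, and
$\gamma'(v)=c_v\cup(\gamma(s)\setminus\PP_a)$ for $v=(s,d)$. Then $\pi$ is an
$L_{\QQ'}$-bisimulation between $\mathbb S'=(S',\sigma',\gamma')$ and
$\mathbb S$, and it relates $v_0$ to $s_0$.

\begin{clm*}[2]
$v_0\Vdash a$ in $\mathbb S'$.
\end{clm*}

\noindent\emph{Proof of Claim (2).}
We give a certificate for the system for $a$. Its nodes are the pairs $(u,x)$
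with $u\in G$ and $x\in\Dom(h(u))$, so they include $(v_0,x_0)$, and $g$ is the
inclusion. The node $(u,x)$ has
\begin{itemize}
\item a \emph{local edge} to $(u,y)$ for each $y\in Y_{h(u),x}$, and
\item a \emph{step edge} to each $(u',y)\in h_u;R_{h(u),x}$.
\end{itemize}
The pair $(c_u,\phi_u)$ is legal at $h(u)$, and $(\sigma'(u),\phi_u)\in Lh_u$. So
Proposition~\ref{transfer} gives the local condition at $(u,x)$.

Suppose that some infinite path is not good. After discarding an initial segment,
there is an odd $k$ such that all its priorities are at least $k$ and infinitely
many equal $k$. Fix a kind, local or step, for each of its edges.

If there are only finitely many step edges, the path eventually stays at one $u$.
Choose $(\ell,r)$ of type $h(u)$. As the path visits the nodes $(u,x)$, the value
$r(x)_k$ never increases and decreases infinitely often. This is impossible in
the finite set $\val(r)$.

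Otherwise the step edges trace a path $u_0,u_1,\dots$ in $G$ with
$h(u_j)\to h(u_{j+1})$. Realize these types by pairs $(\ell_j,r_j)$ as in
Proposition~\ref{real}. As the path visits the nodes $(u_j,x)$, the value
$r_j(x)_k$ again never increases and decreases infinitely often. Its values on
arrival at $u_0,u_1,\dots$ form a descent in $\val(r_0),\val(r_1),\dots$. By
Proposition~\ref{list} the path $u_0,u_1,\dots$ is not good, a contradiction.

So we have a certificate, and $x_0$ holds at $v_0$ by Proposition~\ref{cert}(1).
\end{proof}

Together with Proposition~\ref{inv}, the last two propositions say that $a_\QQ$
defines the bisimulation quantifier over all letters of $\PP_a\setminus\QQ$ at
once. The main theorem follows in the usual way.

\begin{thm}[Uniform Interpolation for $\muL$]\label{main}
Let $\T$ preserve finite sets, and let $L$ be a quasi-functorial lax extension of
$\T$. From $a\in\muL(\PP)$ and $\QQ\subseteq\PP_a$ one can effectively construct
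$a_\QQ\in\muL(\QQ)$ such that, for all $b\in\muL(\PP)$ with
$\PP_a\cap\PP_b\subseteq\QQ$,
\[
a\vDash b\quad\text{iff}\quad a_\QQ\vDash b.
\]
\end{thm}

\begin{proof}
If $a_\QQ\vDash b$, then $a\vDash b$ by Proposition~\ref{sound}. Conversely, let
$a\vDash b$ and $s\Vdash a_\QQ$. By Proposition~\ref{amalgam}, the state $s$ is
$L_{\QQ'}$-bisimilar to a state that satisfies $a$, and hence $b$. Since
$\PP_b\subseteq\QQ'$, Proposition~\ref{inv} gives $s\Vdash b$.
\end{proof}

Preservation of finite sets served only to make the interpolant a finite,
computable formula. We finish by showing that it cannot be dropped, even if $L$
preserves diagonals and composition.

\begin{exmp}\label{counter}
Let $\T S=S^\omega$, and let $(\xi,\alpha)\in LR$ iff $(\xi_i,\alpha_i)\in R$ for
all $i$. This lax extension preserves diagonals and composition. For
$I\subseteq\omega$ put $\Diamond_Ib=\neg\nabla\alpha$, where $\alpha_i=\neg b$
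for $i\in I$ and $\alpha_i=\top$ otherwise. The formula
\[
a=\Diamond_\omega(p\wedge q)\wedge\Diamond_\omega(\neg p\wedge q)
\]
implies $\Diamond_{\omega\setminus\{i\}}q$ for every $i$. Suppose that $a$ has a
uniform interpolant $a'$ for $\QQ=\{q\}$. Then $a\vDash a'$, and
$a'\vDash\Diamond_{\omega\setminus\{i\}}q$ for every $i$. A simple system for
$a'$ mentions finitely many sequences $\alpha$, each with finite range. So there
are distinct $i,j,k$ with $\alpha_i=\alpha_j=\alpha_k$ for all of them.

Let $\mathbb S_I$ have states $s,t_0,t_1$, with $q$ true only at $t_1$. All
successors of $t_0$ are $t_0$, and all successors of $t_1$ are $t_1$. The
successors of $s$ are $t_1$ at the indices in $I$ and $t_0$ elsewhere. In
$\mathbb S_{\{i,j\}}$, split $t_1$ into one copy for $i$ and one for $j$, and
make $p$ true at exactly one copy. This makes $a$ true at $s$, so by
Proposition~\ref{inv} we have $s\Vdash a'$ in $\mathbb S_{\{i,j\}}$.

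For each $\alpha$ in the system, the set $\{(\sigma(s)_l,\alpha_l)\mid
l\in\omega\}$ is the same in $\mathbb S_{\{i,j\}}$ and in $\mathbb S_{\{i\}}$.
The system therefore induces the same operator on both models, and $s\Vdash a'$
in $\mathbb S_{\{i\}}$. But $\Diamond_{\omega\setminus\{i\}}q$ is false there.
Hence $a$ has no uniform interpolant.
\end{exmp}

\begin{thebibliography}{99}
\bibitem{alm} B.~Afshari, G.~E.~Leigh and G.~Men\'endez Turata. Uniform
interpolation from cyclic proofs: the case of modal mu-calculus. In
\emph{TABLEAUX}, 2021.
\bibitem{an} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}.
North-Holland, 2001.
\bibitem{ba} A.~M.~Ben-Amram. Size-change termination, monotonicity constraints
and ranking functions. \emph{Logical Methods in Computer Science} 6(3:2), 2010.
\bibitem{dh} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the
$\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski. \emph{Journal of
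Symbolic Logic} 65, 2000.
\bibitem{ej} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and
determinacy. In \emph{FOCS}, 1991.
\bibitem{ev} S.~Enqvist and Y.~Venema. Disjunctive bases: normal forms and model
theory for modal logics. \emph{Logical Methods in Computer Science} 15(1:30),
2019; corrected version 2022, arXiv:1710.10706.
\bibitem{ekrs} J.~Esparza, J.~K\v{r}et\'insk\'y, J.-F.~Raskin and S.~Sickert.
From LTL and limit-deterministic B\"uchi automata to deterministic parity
automata. In \emph{TACAS}, 2017. arXiv:1701.06103.
\bibitem{efk} L.~Exibard, E.~Filiot and A.~Khalimov. Church synthesis on register
automata over linearly ordered data domains. arXiv:2004.12141.
\bibitem{hsd} D.~Hausmann, L.~Schr\"oder and H.-P.~Deifel. Permutation games for
the weakly aconjunctive $\mu$-calculus. In \emph{TACAS}, 2018. arXiv:1710.08996.
\bibitem{jw} D.~Janin and I.~Walukiewicz. Automata for the modal $\mu$-calculus
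and related results. In \emph{MFCS}, 1995.
\bibitem{kl} N.~Klarlund. Progress measures, immediate determinacy, and a subset
construction for tree automata. In \emph{LICS}, 1992.
\bibitem{kv} C.~Kupke and Y.~Venema. Coalgebraic automata theory: basic results.
\emph{Logical Methods in Computer Science} 4(4), 2008.
\bibitem{msv} J.~Marti, F.~Seifan and Y.~Venema. Uniform interpolation for
coalgebraic fixpoint logic. In \emph{CALCO}, LIPIcs 35, pages 238--252, 2015.
arXiv:1503.02319.
\bibitem{mo} L.~S.~Moss. Coalgebraic logic. \emph{Annals of Pure and Applied
Logic} 96, 1999.
\bibitem{pi} A.~M.~Pitts. On an interpretation of second order quantification in
first order intuitionistic propositional logic. \emph{Journal of Symbolic Logic}
57, 1992.
\bibitem{se} R.~S.~Streett and E.~A.~Emerson. An automata theoretic decision
procedure for the propositional mu-calculus. \emph{Information and Computation}
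81, 1989.
\bibitem{ve} Y.~Venema. Automata and fixed point logic: a coalgebraic
perspective. \emph{Information and Computation} 204, 2006.
\end{thebibliography}

\end{document}
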